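\documentclass{amsart}
\usepackage{amsmath,amssymb}
\title{Coprime sections of locally finite groups of finite centralizer dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\begin{abstract}
We give a short proof of the structure theorem for locally finite groups of finite centralizer dimension.
\end{abstract}

\maketitle

\section{Introduction}

The centralizer dimension of a group is the supremum of the numbers $n$ for which it has a chain $C_0>C_1>\dots>C_n$ of centralizers of subsets. This note gives a short proof of the following theorem of Borovik and Karhum\"aki \cite{BK}, obtained independently by Buturlakin \cite{But}.

\begin{theorem}\label{th:main}
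Every locally finite group $G$ of finite centralizer dimension $c$ has normal subgroups $S\leq L$ with the following properties.
\begin{itemize}
\item[{\rm (a)}] $S$ is solvable, and its derived length is bounded in terms of $c$.
\item[{\rm (b)}] $L/S=\overline{L}_1\times\dots\times\overline{L}_m$, where the $\overline{L}_i$ are non-abelian simple groups and $0\leq m\leq c$.
\item[{\rm (c)}] Every infinite $\overline{L}_i$ is of Lie type over a locally finite field.
\item[{\rm (d)}] $L$ has finite index in $G$.
\end{itemize}
\end{theorem}

Groups \emph{of Lie type} are the Chevalley groups and their twisted analogues, including $^2B_2$, $^2F_4$ and $^2G_2$.

In both earlier proofs the main work is to lift a chain of centralizers from $G/S$ to $G$. This is done by analysing the action of a group of Lie type on $S$, with the help of Schur multipliers. We first cut the section down to a finite metabelian group which still carries the chain, and only then lift. The lifting becomes elementary (Proposition~\ref{prop:coprime}), and the same proposition yields all three of (b), (c) and (d).

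We therefore need no Schur multipliers and no Sylow theory of infinite groups. We also do without the Hartley--Turull theorem used in \cite{BK}, and without Kegel's theorem and the rank estimates of \cite{BRV} used in \cite{But}. The bound on non-abelian composition factors, which both papers quote from \cite{BV}, is proved on the way with a weaker constant. The further quantitative results of \cite{But}, such as a bound on the centralizer dimension of $G/S$, are not claimed here.

Like \cite{BK}, we rely on Khukhro's theorem on locally solvable groups, on Hartley's theorem on simple groups, and on the description of automorphisms of groups of Lie type. The Classification of Finite Simple Groups enters through Hartley's theorem and the Schreier property.

\section{Proof of Theorem \ref{th:main}}

Throughout, $G$ is a locally finite group of finite centralizer dimension $c$. Its subgroups have centralizer dimension at most $c$.

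\subsection{Lifting finite sections}

A \emph{section} of a group is a homomorphic image of one of its subgroups. A section of a section of $G$ is again a section of $G$. We begin with a standard form of the Frattini Argument; compare \cite{BV} and \cite[Lemma 1]{BK}.

\begin{lemma}\label{lm:lift}
Let $X$ be a finite section of $G$ and $A$ an abelian normal subgroup of $X$. Then there are a finite subgroup $H\leq G$ and an epimorphism $\varphi\colon H\to X$ such that $\varphi^{-1}(A)$ is nilpotent.
\end{lemma}

\begin{proof}
Since $G$ is locally finite, some finite subgroup $H$ admits an epimorphism $\varphi\colon H\to X$. Choose $H$ of least order, and put $N=\ker\varphi$. Let $P$ be a Sylow subgroup of $\varphi^{-1}(A)$. Then $\varphi(P)$ is a Sylow subgroup of $A$, hence normal in $X$. So $PN\unlhd H$, and the Frattini Argument gives $H=N_H(P)N$. Thus $N_H(P)$ maps onto $X$, and $N_H(P)=H$ by minimality. All Sylow subgroups of $\varphi^{-1}(A)$ are therefore normal.
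\end{proof}

Centralizer dimension can grow on passing to a section. The point of this note is that chains arising from coprime action on an abelian group keep the bound $c$.

\begin{fact}[{\cite[Corollary 3.28]{Isaacs}}]\label{fact:coprime}
Let a finite group $D$ act on a finite solvable group $Q$ of coprime order, and let $N$ be a $D$-invariant normal subgroup of $Q$. Then $C_{Q/N}(D)=C_Q(D)N/N$.
\end{fact}

\begin{proposition}\label{prop:coprime}
Let $A\rtimes B$ be a finite section of $G$, with $A$ abelian and $(|A|,|B|)=1$. If subgroups $B_0\leq B_1\leq\dots\leq B_n$ of $B$ satisfy
\[
C_A(B_0)>C_A(B_1)>\dots>C_A(B_n),
\]
then $n\leq c$.
\end{proposition}

\begin{proof}
Take $\varphi\colon H\to A\rtimes B$ as in Lemma~\ref{lm:lift}. Let $\pi$ be the set of primes dividing $|A|$, and $Q$ the Hall $\pi$-subgroup of the nilpotent group $\varphi^{-1}(A)$. Then $Q$ is a normal Hall $\pi$-subgroup of $H$, and $\varphi(Q)=A$. By the Schur--Zassenhaus Theorem, $Q\cap\varphi^{-1}(B)$ has a complement $D$ in $\varphi^{-1}(B)$. It is a $\pi'$-group, and $\varphi(D)=B$.

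Put $D_i=D\cap\varphi^{-1}(B_i)$, so that $\varphi(D_i)=B_i$. Fact~\ref{fact:coprime}, applied with $N=Q\cap\ker\varphi$, gives $\varphi(C_Q(D_i))=C_A(B_i)$. Hence the subgroups $C_Q(D_i)=Q\cap C_G(D_i)$ are distinct, and
\[
C_G(D_0)>C_G(D_1)>\dots>C_G(D_n).\qedhere
\]
\end{proof}

\subsection{Solvable sections}

\begin{fact}[Khukhro \cite{Khukhro}]\label{fact:khukhro}
There is a number $d=d(c)$ such that every periodic locally solvable group of centralizer dimension at most $c$ is solvable of derived length at most $d$.
\end{fact}

As observed in \cite{BK}, the bound passes to sections. Indeed, Lemma~\ref{lm:lift} with $A=1$ shows that a finite solvable section of $G$ is an image of a finite solvable subgroup of $G$, so its derived length is at most $d$. Since this condition can be checked on finitely generated subgroups, \emph{every locally solvable section of $G$ is solvable of derived length at most $d$}. Consequently, for every section $X$ of $G$:
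\begin{itemize}
\item the product $R(X)$ of all solvable normal subgroups of $X$ is a solvable characteristic subgroup;
\item the term $X^{(d)}$ of the derived series is perfect, because $X/X^{(d+1)}$ has derived length at most $d$;
\item if $X$ is non-solvable, then it has a finite non-solvable subgroup.
\end{itemize}
We shall use these three remarks freely.

\subsection{Direct products and simple sections}

We need two properties of finite simple groups.

\begin{fact}\label{fact:simple}
Let $T$ be a finite non-abelian simple group. Then
\begin{itemize}
\item[{\rm (i)}] $T$ has a dihedral subgroup of order $2q$ for some odd prime $q$;
\item[{\rm (ii)}] $\Out T$ is solvable.
\end{itemize}
\end{fact}

For (i), $T$ contains an involution \cite{FT}, and an involution outside $O_2(T)=1$ inverts an element of odd prime order, by a consequence of Baer's theorem \cite[Theorem 2.13]{Isaacs}. Part (ii) is the Schreier property \cite[Theorem 7.1.1]{GLS}.

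\begin{lemma}\label{lm:product}
Let $X_1\times\dots\times X_n$ be a section of $G$ in which each $X_i$ is either non-solvable or dihedral of order twice an odd prime. Then $n\leq c$.
\end{lemma}

\begin{proof}
A non-solvable $X_i$ has a finite non-solvable subgroup, and hence a finite non-abelian simple section. By Fact~\ref{fact:simple}(i) we may therefore assume that every $X_i=\langle a_i\rangle\rtimes\langle t_i\rangle$ is dihedral, with $a_i$ of odd prime order and $t_i$ of order $2$. Put $A=\langle a_1,\dots,a_n\rangle$ and $B_i=\langle t_1,\dots,t_i\rangle$ for $0\leq i\leq n$. Then $C_A(B_i)=\langle a_{i+1},\dots,a_n\rangle$, and Proposition~\ref{prop:coprime} applies to $A\rtimes B_n$.
\end{proof}

\begin{fact}[Hartley \cite{Hartley}]\label{fact:hartley}
An infinite simple locally finite group either has every finite group as a section, or is of Lie type over a locally finite field.
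\end{fact}

By Lemma~\ref{lm:product}, the direct product of $c+1$ copies of $\Sym_3$ is not a section of $G$. This proves the next lemma.

\begin{lemma}\label{lm:lie}
Every infinite simple section of $G$ is of Lie type over a locally finite field.
\end{lemma}

\subsection{Minimal normal subgroups}

The following is a weak form of the theorem of Buturlakin and Vasil'ev \cite{BV}. The reduction to the socle of a finite group is theirs; Lemma~\ref{lm:product} replaces the rest of their argument.

\begin{lemma}\label{lm:series}
In a series $X=X_0\unrhd X_1\unrhd\dots\unrhd X_l$, where $X$ is a section of $G$, at most $c+c!$ factors are non-solvable.
\end{lemma}

\begin{proof}
Choose a finite non-solvable subgroup in each non-solvable factor, and let $Y$ be the finite group generated by representatives of their elements. Then $(Y\cap X_{i-1})/(Y\cap X_i)$ is non-solvable whenever $X_{i-1}/X_i$ is. So it suffices to show that a finite section $Y$ of $G$ has at most $c+c!$ non-abelian composition factors.

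We may assume that $R(Y)=1$. The socle of $Y$ then has trivial centralizer and is a direct product of non-abelian simple groups $T_1,\dots,T_n$, with $n\leq c$ by Lemma~\ref{lm:product}. The kernel $Y^\circ$ of the action of $Y$ on $\{T_1,\dots,T_n\}$ has index at most $c!$. Finally, $Y^\circ/(T_1\cdots T_n)$ embeds in $\prod_i\Out T_i$, which is solvable by Fact~\ref{fact:simple}(ii).
\end{proof}

Minimal normal subgroups are now found by descent, much as in \cite[Lemma~2]{BK}.

\begin{lemma}\label{lm:minimal}
Let $X$ be a section of $G$ with $R(X)=1$. Then every non-trivial normal subgroup $N_0$ of $X$ contains a minimal normal subgroup of $X$.
\end{lemma}

\begin{proof}
Suppose not. Given a non-trivial $N_i\unlhd X$ inside $N_0$, the subgroup $N_i^{(d)}$ is non-trivial, perfect and normal in $X$. It is not minimal normal, so it properly contains a non-trivial $N_{i+1}\unlhd X$. The group $N_i^{(d)}/N_{i+1}$ is non-trivial and perfect. Thus all factors of the infinite series $N_0>N_1>\cdots$ are non-solvable, contrary to Lemma~\ref{lm:series}.
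\end{proof}

\subsection{The radical and the socle: parts (a), (b) and (c)}\label{sec:socle}

Put $S=R(G)$. Its derived length is at most $d$, which is (a). The group $\overline{G}=G/S$ satisfies $R(\overline{G})=1$. Let $\overline{L}=L/S$ be the product of all minimal normal subgroups of $\overline{G}$.

Let $M$ be one of them. Then $R(M)\leq R(\overline{G})=1$, so by Lemma~\ref{lm:minimal} the group $M$ has a minimal normal subgroup $T$, necessarily non-abelian. The $\overline{G}$-conjugates of $T$ are minimal normal in $M$ and generate $M$. Distinct minimal normal subgroups of any group commute. Hence $M=TC_M(T)$, so that every normal subgroup of $T$ is normal in $M$, and $T$ is simple.

It follows that $\overline{L}$ is generated by pairwise commuting non-abelian simple groups, and so is their direct product. Lemmas~\ref{lm:product} and~\ref{lm:lie} give (b) and (c).

The normal subgroup $C_{\overline{G}}(\overline{L})$ meets $\overline{L}$ trivially, so it contains no minimal normal subgroup of $\overline{G}$. By Lemma~\ref{lm:minimal},
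\begin{equation}\label{eq:faithful}
C_{\overline{G}}(\overline{L})=1.
\end{equation}

\subsection{Field automorphisms}

Let $F$ be a locally finite field. Its finite subfields are invariant under all automorphisms, and restriction to them embeds $\Aut F$ in a Cartesian product of finite cyclic groups. So $\Aut F$ is abelian and residually finite. Moreover, every finite subgroup of $\Aut F$ acts faithfully on some finite subfield, and is therefore cyclic.

We identify a non-abelian simple group with its group of inner automorphisms. For a twisted group over $F$, the field $F$ is understood to be that of the ambient Chevalley group.

\begin{fact}[{Steinberg \cite[Theorems 30 and 36]{Steinberg}, Carter \cite[\S 13.6]{Carter}}]\label{fact:aut}
Let $T$ be a simple group of Lie type over an infinite locally finite field $F$, and let $\Phi\simeq\Aut F$ be its group of field automorphisms. Then
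\begin{itemize}
\item[{\rm (i)}] $T\Phi$ has finite index in $\Aut T$;
\item[{\rm (ii)}] some $\Phi$-invariant subgroup $U\leq T$ has a $\Phi$-equivariant homomorphism $\tau$ onto the additive group of $F$.
\end{itemize}
\end{fact}

Part (i) comes from the factorization of an automorphism into inner, diagonal, graph and field automorphisms. It is available because $F$ is perfect, and diagonal automorphisms contribute a finite index because $F^\times/(F^\times)^k$ is finite for all $k\geq1$. In (ii), $U$ is a root subgroup; in the twisted case we take one attached to an orbit of at least two fundamental roots. Its elements have the form $x(t)$, $x(t,u)$ or $x(t,u,v)$, the group $\Phi$ acts on the parameters, and $\tau$ reads off $t$.

Both \cite{BK} and \cite{But} obtain chains of centralizers from chains of fixed subfields, and \cite{But} locates them in a root subgroup. Proposition~\ref{prop:coprime} lets us apply this idea directly in a section.

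\begin{proposition}\label{prop:outer}
Let $X$ be a section of $G$ such that $T\leq X\leq\Aut T$ for a non-abelian simple group $T$. Then $X/T$ is finite.
\end{proposition}

\begin{proof}
We may assume that $T$ is infinite. By Lemma~\ref{lm:lie}, it is of Lie type over an infinite locally finite field $F$, of characteristic $p$ say. In the notation of Fact~\ref{fact:aut}, put $E=X\cap\Phi$. Then $TE=X\cap T\Phi$ has finite index in $X$, so it suffices to show that $E$ is finite.

As a periodic subgroup of $\Aut F$, the group $E$ is locally cyclic. Write $E=E_p\times E_{p'}$ for its decomposition into a $p$-group and a $p'$-group. An infinite locally cyclic $p$-group is quasicyclic, and so is not residually finite. Hence $E_p$ is finite.

Suppose that $E_{p'}$ is infinite. Then it has a chain of finite subgroups
\[
B_0<B_1<\dots<B_{c+1}=B.
\]
Choose a finite subfield $F_0$ on which $B$ acts faithfully. Let $A$ be its additive group, and put $V=\tau^{-1}(A)$. On $V/\ker\tau\simeq A$ the group $V$ acts trivially and $B$ acts faithfully, so $V\cap B=1$. Therefore
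\[
VB/\ker\tau\simeq A\rtimes B
\]
is a finite section of $G$, in which $A$ is an abelian $p$-group and $B$ is a $p'$-group. Now $C_A(B_i)$ is the fixed field of $B_i$ in $F_0$, and the Galois correspondence gives
\[
C_A(B_0)>C_A(B_1)>\dots>C_A(B_{c+1}).
\]
This contradicts Proposition~\ref{prop:coprime}.
\end{proof}

\subsection{Finiteness of $G/L$}

We return to the notation of Section~\ref{sec:socle}. The group $\overline{G}$ permutes $\overline{L}_1,\dots,\overline{L}_m$, since these are the minimal normal subgroups of $\overline{L}$. The kernel $\overline{G}^{\circ}$ of this action contains $\overline{L}$ and has finite index in $\overline{G}$.

Let $X_i$ be the image of $\overline{G}^{\circ}$ in $\Aut\overline{L}_i$. By \eqref{eq:faithful}, the natural map $\overline{G}^{\circ}\to X_1\times\dots\times X_m$ is injective, and it carries $\overline{L}$ onto $\overline{L}_1\times\dots\times\overline{L}_m$. Hence $\overline{G}^{\circ}/\overline{L}$ embeds in $\prod_i X_i/\overline{L}_i$, which is finite by Proposition~\ref{prop:outer}. This proves (d), and with it Theorem~\ref{th:main}.\hfill$\square$

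\end{document}
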